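\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\rest}{\upharpoonright}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Acal}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal Souslin lines and generic branches]{On minimal Souslin lines and their generic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\diamondsuit$, and even $\diamondsuit^*$, does not imply the existence of a minimal Souslin line. This answers Baumgartner's question about his $\diamondsuit^+$ construction in the case of Souslin lines, and it separates $\diamondsuit^*$ from $\diamondsuit^+$ without large cardinals. In $\ZFC$, every minimal Souslin line gives a Souslin tree which forces itself to be Kurepa. On the other hand, relative to an inaccessible cardinal, a minimal Souslin line can exist when there are no Kurepa trees.
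\end{abstract}

\maketitle

\section{Introduction}

A linear order is a \emph{Souslin line} if it is ccc and not separable. An uncountable linear order is \emph{minimal} if it embeds into each of its uncountable suborders. In \cite{Bau82}, Baumgartner proved that $\diamondsuit^+$ implies the existence of a minimal Souslin line (a gap in the proof was repaired by Soukup \cite{SouSurj}). He asked whether $\diamondsuit^+$ can be weakened to $\diamondsuit$.

Moore \cite{Moore} showed that $\CH$ does not give a minimal Aronszajn line, and Soukup \cite{SouModel} showed that $\CH$ together with a Souslin tree does not either. Cummings, Eisworth and Moore \cite{CEM} answered the question for Aronszajn lines by constructing a minimal one from $\diamondsuit$. Their line is Countryman, so it is not Souslin. In the other direction, Lamei Ramandi \cite{LR} found a model of $\diamondsuit$ in which no Souslin tree embeds, as a tree, into all of its dense subsets. This rules out Baumgartner's method. It does not rule out his conclusion, because an embedding of lines need not respect a tree order. The following theorem settles the question for Souslin lines.

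\begin{thm}\label{star}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH+\diamondsuit^*+$ ``there is no minimal Souslin line''.
\end{thm}

\noindent
By Baumgartner's theorem, $\diamondsuit^+$ fails in this model. Jensen obtained the consistency of $\diamondsuit^*+\neg\diamondsuit^+$ from an inaccessible cardinal; see \cite[Section 1]{Rinot}. Theorem \ref{star} shows that no large cardinal is needed.

The other subject of \cite{LR} is \emph{almost Kurepa} Souslin trees, that is, Souslin trees $T$ such that $\Vdash_T$ ``$T$ is Kurepa''. It turns out that minimality always produces such a tree.

\begin{thm}\label{zfc}
If there is a minimal Souslin line, then there is an almost Kurepa Souslin tree. Under $\CH$, this tree adds $2^{\aleph_1}$ branches to itself.
\end{thm}

\noindent
Since $\diamondsuit^+$ gives a Kurepa tree, one might now expect that a minimal Souslin line gives one as well. It does not, even if the line satisfies an analogue of Baumgartner's isomorphism theorem \cite{Bau73} for $\aleph_1$-dense sets of reals.

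\begin{thm}\label{iso}
If $\ZFC$ is consistent, then it is consistent with $\GCH+\diamondsuit+\neg\diamondsuit^*$ that there is a minimal Souslin line which is isomorphic to each of its $\aleph_1$-dense suborders. Relative to an inaccessible cardinal, this can hold while there are no Kurepa trees.
\end{thm}

\noindent
Krueger and Stejskalov\'a \cite{KS} solved problems of Bilaniuk, Jin--Shelah and Moore by obtaining, from an inaccessible, a model of $\diamondsuit$ with an almost Kurepa Souslin tree and no Kurepa tree. By Theorem \ref{zfc}, Theorem \ref{iso} strengthens this consistency result. They add automorphisms to a free Souslin tree side by side. They point out that they could not use a countable support iteration, because the first automorphism destroys freeness. We need an iteration, since every step creates new suborders. Our main tool is a remnant of freeness, called a free basis below, which can be carried through all stages.

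Section 2 contains the proof of Theorem \ref{zfc}. Section 3 describes the form shared by our two iterations, and Section 4 proves Theorem \ref{star}. Section 5 studies the forcing which adds one isomorphism. It is iterated in Section 6 to prove Theorem \ref{iso}.

We use the following terminology. A nonempty linear order is \emph{$\aleph_1$-dense} if it has no endpoints and there are exactly $\aleph_1$ points between any two of its points. An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels. We write $T(\gamma)$ for level $\gamma$ of $T$, and $T(<\gamma)$, $T(\leq\gamma)$, $T\rest C$ for the corresponding unions of levels. The \emph{cone} $T_t$ is $\{s\in T: t\leq_T s\}$. A \emph{subtree} is an uncountable downward closed subset, and a \emph{branch} is a chain which meets every level. An $\omega_1$-tree is \emph{Kurepa} if it has at least $\aleph_2$ branches. The level-by-level product of trees is denoted by $\otimes$. When we force with a tree, higher nodes are stronger. In a Souslin tree every dense open set contains a level, and every subtree contains a cone. Finally, $\diamondsuit^*$ asserts that there are countable sets $\Acal_\delta\subseteq\mathcal P(\delta)$, for $\delta<\omega_1$, such that each $X\subseteq\omega_1$ satisfies $X\cap\delta\in\Acal_\delta$ for all $\delta$ in some club.

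\section{Minimal Souslin lines and generic branches}

\begin{lem}\label{dense}
If $L$ is a minimal Souslin line, then no uncountable suborder of $L$ embeds into $\mathbb R$, and $L$ contains an $\aleph_1$-dense minimal Souslin line.
\end{lem}

\begin{proof}
By minimality $|L|=\aleph_1$. Suborders of $\mathbb R$ are separable, so $L$ does not embed into $\mathbb R$. By minimality, neither does any uncountable suborder of $L$.

Since $L$ is ccc, every subset of $L$ has countable cofinal and coinitial subsets. Call two points equivalent if there are only countably many points between them. The classes are convex and countable. Choose one point from each class and discard the endpoints, if any. The resulting order $L'$ is $\aleph_1$-dense and minimal. As $L'$ is densely ordered, disjoint open intervals of $L'$ span disjoint open intervals of $L$, so $L'$ is ccc. If $L'$ were separable, it would embed into $\mathbb R$.
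\end{proof}

For the rest of this section $L$ is an $\aleph_1$-dense minimal Souslin line. Write $L$ as the union of a continuous increasing sequence $\Seq{L_i:i<\omega_1}$ of countable sets. There are only countably many maximal convex subsets of $L$ disjoint from $L_i$. Indeed, any two points of a transversal for these sets are separated by a point of $L_i$, so the transversal embeds into $\mathbb R$.

Let $T(i)$ consist of those maximal convex sets which have more than one point. They are uncountable, and they cover all but countably many points of $L$. We regard nodes on different levels as distinct and order them by reverse inclusion. Then $T$ is an $\omega_1$-tree in which every node extends to all higher levels. If $a,b\in L_i$, then a node of $T(i)$ which meets $(a,b)$ is contained in $(a,b)$. So every open interval contains a node on all sufficiently high levels, and every node has incomparable extensions. Incomparable nodes are disjoint, so $T$ is Souslin.

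For an order embedding $f:L\longrightarrow L$, let
\[
U_f=\{(s,t)\in T\otimes T: f[s]\cap t\neq\emptyset\}.
\]

\begin{lem}\label{levels}
There are unboundedly many $\delta<\omega_1$ such that for every $s\in T(\delta)$ there is $t\in T(\delta)$ with $f[s]\subseteq t$. In particular, $U_f$ is a subtree of $T\otimes T$.
\end{lem}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H_\theta$ which contains $L$, $f$ and $\Seq{L_i:i<\omega_1}$. Let $\delta=M\cap\omega_1$, so that $L_\delta=L\cap M$, and let $s\in T(\delta)$. It suffices to show that the convex hull of $f[s]$ misses $M$.

Suppose $x,y\in s$, $a\in L\cap M$ and $f(x)\leq a\leq f(y)$. Since $y\notin M$, we have $a<f(y)$. The set $I=\{z:f(z)\leq a\}$ is in $M$ and has a countable cofinal subset. Hence there is $z\in I\cap M$ with $x\leq z$. Then $z<y$, so $z\in s\cap M$, which is impossible.
\end{proof}

For $W\subseteq T\otimes T$, let $H_W$ be the set of all $(x,y)\in L^2$ such that every open rectangle around $(x,y)$ contains $s\times t$ for some $(s,t)\in W$. Let $Z_W$ be the projection of $H_W$ to the second coordinate. This definition does not mention any embedding.

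\begin{lem}\label{recover}
If $W\subseteq U_f$ is a subtree, then $Z_W$ is uncountable and $Z_W\setminus f[L]$ is countable.
\end{lem}

\begin{proof}
If $f$ is discontinuous from the left at $x$, then some interval $(c,f(x))$ with $c<f(x)$ misses $f[L]$. These intervals are disjoint for different $x$. The same holds on the right, so $f$ has only countably many discontinuities.

The set $H_W$ is contained in the closure of the graph of $f$. If $(x,y)$ is in this closure and $y\neq f(x)$, then $f$ is discontinuous at $x$, and $y$ is either $\sup_{z<x}f(z)$ or $\inf_{z>x}f(z)$. Hence $Z_W\setminus f[L]$ is countable.

The first projection of $W$ is a subtree of $T$, so it contains a cone $T_u$. Let $x$ be an interior point of $u$ at which $f$ is continuous. There are uncountably many such $x$, so it is enough to show $(x,f(x))\in H_W$. Let $(a,b)\times(c,d)$ contain $(x,f(x))$. After shrinking $(a,b)$, we have $(a,b)\subseteq u$ and $f[(a,b)]\subseteq(c,d)$. Take $i>\Ht(u)$ with $a,b,c,d\in L_i$, and take $s\in T(i)$ with $s\subseteq(a,b)$. There is $t$ with $(s,t)\in W$. This $t$ meets $f[s]$, so it meets $(c,d)$, and therefore $t\subseteq(c,d)$.
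\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Let $\Seq{Y_\nu:\nu<\lambda}$ be uncountable subsets of $L$ with pairwise countable intersections. We can take $\lambda=\aleph_2$ in $\ZFC$, and $\lambda=2^{\aleph_1}$ under $\CH$. Choose embeddings $f_\nu:L\longrightarrow Y_\nu$. If $\nu\neq\mu$, then $W=U_{f_\nu}\cap U_{f_\mu}$ is countable. Otherwise, by Lemma \ref{recover}, all but countably many points of the uncountable set $Z_W$ would be in $Y_\nu\cap Y_\mu$.

Let $b$ be a generic branch of $T$ and let
\[
d_\nu=\{t\in T: f_\nu[s]\subseteq t\text{ for some }s\in b\}.
\]
Any two members of $d_\nu$ intersect, so $d_\nu$ is a downward closed chain. By Lemma \ref{levels} it is a branch. On each level, the nodes of $b$ and $d_\nu$ form a pair in $U_{f_\nu}$. Hence the branches $d_\nu$ are distinct. Since $T$ preserves cardinals, we are done.
\end{proof}

\section{Iterations with countable conditions}

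From now on $V$ satisfies $\GCH+\diamondsuit$, and $\kappa$ is either $\omega_2$ or inaccessible. Both of our models come from iterations $\Seq{P_\beta,\dot Q_\xi:\beta\leq\kappa,\ \xi<\kappa}$ of the following form.

For each $\xi$ there is a set $R_\xi\in V$ of fewer than $\kappa$ countable sequences. The $P_\xi$-name $\dot Q_\xi$ is forced to be a subset of $R_\xi$ which contains the empty sequence, ordered by reverse inclusion. A condition in $P_\beta$ is a function $p\in\prod_{\xi<\beta}R_\xi$ such that:
\begin{enumerate}
\item the support $\{\xi:p(\xi)\neq\emptyset\}$ is countable,
\item for all $\xi<\beta$, $p\rest\xi\in P_\xi$ and $p\rest\xi\Vdash p(\xi)\in\dot Q_\xi$.
\end{enumerate}
Thus the entries of a condition are sequences in $V$ rather than names. We let $q\leq p$ if $q(\xi)\supseteq p(\xi)$ for all $\xi$. If $r\leq p\rest\eta$ in $P_\eta$, then $r\cat p=r\cup p\rest[\eta,\beta)$ is a condition below $p$. So $P_\eta$ is a complete suborder of $P_\beta$. Also $P_{\xi+1}$ is dense in $P_\xi*\dot Q_\xi$. We write $G$ for a $V$-generic filter on $P_\kappa$ and $G_\eta$ for its restriction to $P_\eta$.

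We have $|P_\alpha|<\kappa$ for $\alpha<\kappa$. Two conditions which agree on the intersection of their supports are compatible, so $P_\kappa$ is $\kappa$-cc by the $\Delta$-system lemma. Hence every subset of $\omega_1$ in $V[G]$ is in some $V[G_\alpha]$ with $\alpha<\kappa$.

At an even stage $\xi$, $Q_\xi$ is the set of all countable sequences in $V$ of ordinals below $\omega_1+\xi$. At an odd stage, $R_\xi\subseteq H_{\omega_1}$ and $\dot Q_\xi$ will be defined from a $P_\xi$-name $\dot X_\xi$ for a subset of $\omega_1$. By the usual bookkeeping, we arrange that for each $\alpha<\kappa$, every nice $P_\alpha$-name for a subset of $\omega_1$ is $\dot X_\xi$ for unboundedly many odd $\xi$. Once we know that $P_\kappa$ adds no countable sequences of ordinals, it follows that $V[G]$ satisfies $\kappa=\omega_2$ and $\GCH$.

The letter $M$ denotes a countable elementary submodel of a large $H_\theta$ which contains the iteration and its parameters, and $\delta=M\cap\omega_1$. Let $\eta\leq\beta\leq\kappa$ be in $M$. A filter $g$ on $P_\beta\cap M$ is \emph{$M$-generic} if it meets all dense subsets of $P_\beta$ which are in $M$. Then $g\rest\eta=\{p\rest\eta:p\in g\}$ is $M$-generic for $P_\eta$. We let $g(\xi)=\bigcup_{p\in g}p(\xi)$. By $M[g]$ we mean the generic extension of the transitive collapse of $M$, and we suppress the collapsing map. If $\dot X\in M$ names a subset of $\omega_1$, its value in $M[g]$ is denoted by $X^g$. Any lower bound of $g$ forces $\dot X\cap\delta=X^g$. As in \cite[Chapter V]{Shelah}, we will show that no countable sequences are added by finding $M$-generic filters with lower bounds.

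If $g$ is $M$-generic for $P_\eta$, then
\[
P_\beta/g=\{p\in P_\beta\cap M:p\rest\eta\in g\}
\]
is the usual quotient forcing in $M[g]$. Each dense subset of $P_\beta$ in $M$ has dense intersection with $P_\beta/g$. Whatever $p$ forces in the quotient is forced in $P_\beta$ by $r\cat p$, for some $r\in g$ below $p\rest\eta$.

We will glue filters together as follows. Suppose $\eta_0\leq\eta_1\leq\cdots$ are in $M\cap\beta$, each $g_n$ is $M$-generic for $P_{\eta_n}$, and $g_{n+1}\rest\eta_n=g_n$. Suppose the conditions $p_n\in P_\beta/g_n$ decrease and meet every dense open subset of $P_\beta$ in $M$. Then they generate an $M$-generic filter $g$. Moreover $g\rest\eta_n=g_n$, because both filters are generic and the first is contained in the second.

\section{Minimality of Souslin lines and $\diamondsuit^*$}

In this section $\kappa=\omega_2$. Fix a $\diamondsuit$-sequence $\Seq{a_\gamma:\gamma<\omega_1}$ and countable models $N_\gamma\prec H_{\omega_1}$ with $\gamma,a_\gamma\in N_\gamma$. These models are transitive. For odd $\xi$, the nonempty conditions in $Q_\xi$ are the continuous increasing sequences $\Seq{\gamma_j:j\leq l}\in V$ of countable ordinals such that
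\[
X_\xi\cap\gamma_j\in N_{\gamma_j}\quad\text{whenever $\gamma_j$ is a limit ordinal.}
\]

Call $M$ \emph{guessed} if its transitive collapse is in $N_\delta$. In that case, call an $M$-generic filter \emph{guessed} if its image under the collapse is in $N_\delta$.

Every element of $H_\theta$ belongs to a guessed model. To see this, take a continuous $\in$-chain $\Seq{M_i:i<\omega_1}$ of models which contain it, and code the membership relation on the union by a set $E\subseteq\omega_1$. For club many $\delta$ we have $M_\delta\cap\omega_1=\delta$ and $E\cap\delta$ codes $(M_\delta,\in)$. If also $a_\delta=E\cap\delta$, then $M_\delta$ is guessed.

Given an $M$-generic filter $g$ for $P_\beta$, define a function $q_g$ on $\beta$ as follows. For $\xi\notin M$ let $q_g(\xi)=\emptyset$. For even $\xi\in M$ let $q_g(\xi)=g(\xi)$. For odd $\xi\in M$ let $q_g(\xi)$ be $g(\xi)$ followed by the term $\delta$.

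\begin{lem}\label{guessed}
Let $M$ be guessed and let $\eta\leq\beta\leq\kappa$ be in $M$.
\begin{enumerate}
\item If $g$ is a guessed $M$-generic filter for $P_\eta$ and $p\in P_\beta/g$, then there is a guessed $M$-generic filter $g'$ for $P_\beta$ with $p\in g'$ and $g'\rest\eta=g$.
\item If $g$ is $M$-generic for $P_\beta$ and $g\rest\xi$ is guessed for every $\xi\in M\cap\beta$, then $q_g$ is a condition and a lower bound of $g$.
\end{enumerate}
In particular, $P_\kappa$ adds no countable sequences of ordinals.
\end{lem}

\begin{proof}
(1) By meeting countably many dense subsets of $P_\beta/g$ we find such a filter $g'$, except that it may not be guessed. Its existence is a statement in $H_{\omega_1}$ about the collapses of $M$, $g$, $P_\beta$ and $p$. These are in $N_\delta$, so there is a witness in $N_\delta$.

(2) We check by induction that $q_g\rest\xi\in P_\xi$. Only the step from an odd $\xi\in M\cap\beta$ to $\xi+1$ needs an argument. A condition in $Q_\xi$ can be extended by any larger countable successor ordinal, so $g(\xi)$ is cofinal in $\delta$. The condition $q_g\rest\xi$ is a lower bound of $g\rest\xi$. So it forces that $p(\xi)\in\dot Q_\xi$ for all $p\in g$, and that $\dot X_\xi\cap\delta=X_\xi^{g\rest\xi}$. The last set is in $N_\delta$, because $M$ and $g\rest\xi$ are guessed. Hence $q_g\rest\xi\Vdash q_g(\xi)\in\dot Q_\xi$.

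For the last assertion, apply (1) with $\eta=0$ and then (2), using a guessed model which contains a given name and a given condition.
\end{proof}

In (2), the filter $g$ itself does not have to be guessed. This leaves enough room to diagonalize against a level of a tree. The next lemma extends to our iteration the property of the L\'evy collapse behind Baumgartner's theorem \cite{Bau85} on bases of subtrees.

\begin{lem}\label{subtree}
Let $\alpha\leq\beta\leq\kappa$ and let $K$ be an $\omega_1$-tree in $V[G_\alpha]$. Then every subtree of $K$ in $V[G_\beta]$ contains a subtree which is in $V[G_\alpha]$.
\end{lem}

\begin{proof}
We may assume $K(i)\subseteq\{i\}\times\omega$ for all $i$. Fix $\alpha$, and let $\beta>\alpha$ be least such that some $p_0\in P_\beta$ forces that some $\dot U$ is a counterexample in some $\dot K$. By the choice of $\beta$,
\begin{equation}\label{nosub}
p_0\Vdash\dot U\text{ contains no subtree from }V[G_\eta],\text{ for any }\eta\in[\alpha,\beta).
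\end{equation}

Take a guessed $M$ containing these objects. Choose $\alpha=\eta_0\leq\eta_1\leq\cdots$ in $M\cap\beta$ so that every element of $M\cap\beta$ is at most some $\eta_n$. If $\beta$ is a successor, this sequence is eventually constant. Let $g_0$ be a guessed $M$-generic filter for $P_\alpha$ containing $p_0\rest\alpha$. Let $r\leq q_{g_0}$ in $P_\alpha$ decide $\dot K(\leq\delta)$. Enumerate the decided level $\delta$ as $\Seq{t_n:n<\omega}$, allowing repetitions. Enumerate the dense open subsets of $P_\beta$ in $M$ as $\Seq{D_n:n<\omega}$.

Suppose we have a guessed $M$-generic filter $g_n$ for $P_{\eta_n}$ with $g_n\rest\alpha=g_0$, and a condition $p_n\leq p_0$ in $P_\beta/g_n$. The value of $\dot K$ in $M[g_n]$ is the tree $K(<\delta)$ decided by $r$. In $M[g_n]$, let $W$ be the set of nodes which $p_n$ forces into $\dot U$ in the quotient. It is downward closed, so by \eqref{nosub} it is countable in $M[g_n]$. Hence $t_n\rest i\notin W$ for some $i<\delta$. Choose $p_{n+1}\leq p_n$ in $D_n\cap(P_\beta/g_n)$ which forces $t_n\rest i\notin\dot U$. By Lemma \ref{guessed}(1), extend $g_n$ to a guessed $M$-generic filter $g_{n+1}$ for $P_{\eta_{n+1}}$ which contains $p_{n+1}\rest\eta_{n+1}$.

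Let $g$ be generated by the conditions $p_n$. For $\xi\in M\cap\beta$, the filter $g\rest\xi$ is a restriction of some $g_n$, so it is guessed. By Lemma \ref{guessed}(2), $q_g$ is a condition, and $q_g\rest\alpha=q_{g_0}$. Now $r\cat q_g$ forces that $\dot U$ misses level $\delta$. This is a contradiction, since a subtree meets every level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Work in $V[G]$. Every $X\subseteq\omega_1$ is $X_\xi$ for some odd $\xi$. The generic sequence at stage $\xi$ enumerates a club, and $X\cap\gamma\in N_\gamma$ for each limit ordinal $\gamma$ in this club. So $\Seq{N_\gamma\cap\mathcal P(\gamma):\gamma<\omega_1}$ witnesses $\diamondsuit^*$.

Suppose there is a minimal Souslin line. By Lemma \ref{dense} there is an $\aleph_1$-dense one, say $L$, with underlying set $\omega_1$. Let $T$ be its tree from Section 2, and fix an even $\alpha<\omega_2$ with $L,T\in V[G_\alpha]$. Following \cite{LR}, we test minimality on a generic set. Let $Y$ be the set of places where the generic sequence at stage $\alpha$ takes the value $0$. By genericity, both $Z\cap Y$ and $Z\setminus Y$ are uncountable for every uncountable $Z\subseteq\omega_1$ in $V[G_\alpha]$.

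Let $f:L\longrightarrow Y$ be an embedding. By Lemma \ref{subtree}, $U_f$ contains a subtree $W\in V[G_\alpha]$. Then $Z_W\in V[G_\alpha]$. By Lemma \ref{recover}, $Z_W$ is uncountable and $Z_W\setminus Y$ is countable, which is a contradiction.
\end{proof}

\section{Generic isomorphisms of a Souslin line}

A Souslin tree $T$ is \emph{free} if $T_{t_0}\otimes\cdots\otimes T_{t_{n-1}}$ is Souslin whenever $t_0,\dots,t_{n-1}$ are distinct nodes of the same level. Jensen showed that $\diamondsuit$ gives a normal infinitely splitting free Souslin tree; see \cite[Chapter V]{DJ} and the introduction of \cite{KS}. For the rest of the paper $T$ is such a tree in $V$. We represent it as a downward closed subset of $\mathbb Q^{<\omega_1}$ such that $t\cat q\in T$ for all $t\in T$ and $q\in\mathbb Q$, and every node extends to all higher levels.

Let $s<_Lt$ if $s\cat\sqrt2$ is lexicographically below $t\cat\sqrt2$, and let $L=(T,<_L)$. Every cone is convex and has no endpoints. Suppose $s<_Lt$, and let $i$ be the first place where $s\cat\sqrt2$ and $t\cat\sqrt2$ differ. If $q$ is a rational strictly between the two values, then the cone above $(s\rest i)\cat q$ lies strictly between $s$ and $t$. Hence a set is dense in $L$ if and only if it is dense in $T$, and $L$ is a Souslin line as long as $T$ is a Souslin tree.

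\begin{defn}
Let $Y\subseteq T$ be dense. For a countable limit ordinal $\gamma$, a \emph{$Y$-map of height $\gamma$} is a $<_L$-isomorphism
\[
\varphi:T(\leq\gamma)\longrightarrow(Y\cap T(<\gamma))\cup T(\gamma)
\]
which maps $T(\gamma)$ onto itself. A $Y$-map $\varphi'$ of height $\gamma'>\gamma$ \emph{refines} $\varphi$ if it agrees with $\varphi$ on $T(<\gamma)$, and $\varphi'(t)\supseteq\varphi(t\rest\gamma)$ whenever $\gamma\leq\Ht(t)\leq\gamma'$.

The poset $Q(Y)$ consists of the empty sequence and all sequences $p=\Seq{\varphi_j:j\leq l}$ of $Y$-maps whose heights increase continuously and in which each term refines the earlier ones. It is ordered by reverse inclusion. We write $\varphi^p$ for the last term and $\Ht(p)$ for its height. If $p$ is empty, $\Ht(p)=0$ and $\varphi^p$ is the identity on the root.
\end{defn}

Let $E_Y$ be the club of limit ordinals $\gamma$ such that every node of $T(<\gamma)$ has an extension in $Y\cap T(<\gamma)$.

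\begin{lem}\label{extend}
Let $p\in Q(Y)$ and $\Ht(p)<\gamma\in E_Y$. Let $\sigma$ be a finite strictly $<_L$-increasing partial function from $T(\gamma)$ to $T(\gamma)$ such that $\sigma(s)\supseteq\varphi^p(s\rest\Ht(p))$ for all $s$ in its domain. Then there is $p'\leq p$ of height $\gamma$ with $\sigma\subseteq\varphi^{p'}$.
\end{lem}

\begin{proof}
For $u\in T(\Ht(p))$, consider the countable linear orders
\[
T_u\cap T(\leq\gamma)\quad\text{and}\quad T_{\varphi^p(u)}\cap\big((Y\cap T(<\gamma))\cup T(\gamma)\big).
\]
Neither has endpoints. Between any two of their points lies a cone whose root has height less than $\gamma$. Since $\gamma\in E_Y$, in both orders the nodes of height $\gamma$ and the nodes of smaller height form dense sets. By a back-and-forth argument, there is an isomorphism which respects this partition and extends $\sigma\rest T_u$. Cones are convex, so the union of these isomorphisms with $\varphi^p\rest T(<\Ht(p))$ is a $Y$-map. Append it to $p$.
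\end{proof}

A generic filter $h\subseteq Q(Y)$ gives a sequence of maps $\varphi_j$ whose heights $\gamma_j$ form a club $C$. The union of the maps $\varphi_j\rest T(<\gamma_j)$ is an isomorphism from $L$ onto $Y$. The union $\pi_h$ of the maps $\varphi_j\rest T(\gamma_j)$ is a tree automorphism of $T\rest C$ which preserves $<_L$ on each level. We call a map with this property, for any club $C$, a \emph{club automorphism}. Club automorphisms can be inverted, and they can be composed on the intersection of their clubs.

In the rest of this section $N$ is a countable transitive model of the form $M[g]$, so $\omega_1^N=\delta$ and $N$ sees $T$ as $T(<\delta)$. A club automorphism $w\in N$ acts on the branches of $T(<\delta)$, viewed as sequences of length $\delta$, by $w(b)=\bigcup_\gamma w(b\rest\gamma)$. Let $\Gamma$ be a group of permutations of these branches, each of which is induced by a club automorphism in $N$.

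\begin{defn}\label{basis}
A set $B\subseteq T(\delta)$ is a \emph{free basis} for $(N,\Gamma)$ if:
\begin{enumerate}
\item every node of $T(<\delta)$ has an extension in $B$,
\item every $n$-tuple of distinct elements of $B$ is $N$-generic for the product forcing $T(<\delta)^n$,
\item $T(\delta)=\{w(b):w\in\Gamma,\ b\in B\}$.
\end{enumerate}
\end{defn}

\noindent
By (1), every node of $T(<\delta)$ has infinitely many extensions in $B$. By (3), $T(\delta)$ is invariant under $\Gamma$.

The next lemma is the central step. The acyclic systems of equations in its proof are adapted from the notions of consistency and separation in \cite{KS}.

\begin{lem}\label{step}
Let $B$ be a free basis for $(N,\Gamma)$ and let $F\subseteq B$ be finite. Let $Q$ be a poset of the form $Q(Y)$ in $N$, and let $p_0\in Q$. Then there are an $N$-generic filter $h\subseteq Q$ containing $p_0$ and a set $B'$ with $F\subseteq B'\subseteq B$, such that $B'$ is a free basis for $(N[h],\Gamma')$, where $\Gamma'$ is generated by $\Gamma$ and $\pi_h$.

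If $p_0$ forces over $N$ that $\dot X$ is a subset of $\delta$ which is not in $N$, and $\Acal\subseteq\mathcal P(\delta)$ is countable, then we can also have $X^h\notin\Acal$.
\end{lem}

\begin{proof}
A \emph{pattern} consists of variables $x_0,\dots,x_{m-1}$, where $m\geq1$, and for each $j<m$ at most one equation, which has one of the forms
\[
\varphi(w(x_i))=x_j,\qquad\varphi(x_j)=w(x_i),\qquad\text{where } i<j\text{ and }w\in\Gamma.
\]
The indices $j$ without an equation are \emph{free}. Given a pattern, fix club automorphisms in $N$ which induce the finitely many $w$ in it. Fix also a club $C\subseteq E_Y$ of $N$ on whose levels they are all defined. A \emph{tuple} is an element $\bar a$ of $T(\gamma)^m$ with $\gamma\in C\cup\{\delta\}$, and tuples are ordered by coordinatewise extension.

Substituting a tuple $\bar a$ into an equation gives an expression $\varphi(s)=t$. We call these $(s,t)$ the \emph{pairs} of $\bar a$. A condition $p\in Q$ \emph{fits} $\bar a$ if:
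\begin{itemize}
\item $\Ht(p)\leq\Ht(\bar a)$,
\item $\varphi^p(s\rest\Ht(p))=t\rest\Ht(p)$ for each pair $(s,t)$ of $\bar a$,
\item the nodes $s\rest\Ht(p)$ which come from different equations are distinct.
\end{itemize}
It fits \emph{exactly} if also $\Ht(p)=\Ht(\bar a)$. If $\gamma\in C$ and $\Ht(p)\leq\gamma\leq\Ht(\bar a)$, then $p$ fits $\bar a$ if and only if it fits $\bar a\rest\gamma$. We need two facts.

\begin{enumerate}
\item[(A)] If $p$ fits $\bar a$ and $\Ht(\bar a)\in C$, then some $p'\leq p$ fits $\bar a$ exactly.
\item[(B)] Suppose $p$ fits $\bar a$ exactly, $p'\leq p$ and $\Ht(p')\in C$. Choose any extensions $a'_j\supseteq a_j$ of height $\Ht(p')$ for the free indices $j$. They can be completed to a tuple $\bar a'\geq\bar a$ which $p'$ fits exactly.
\end{enumerate}

For (A), the pairs of $\bar a$ lie above distinct pairs of $\varphi^p$ on level $\Ht(p)$. So they form an increasing function, and Lemma \ref{extend} applies if the heights are not already equal. For (B), define the remaining $a'_j$ by recursion on $j$, solving the $j$th equation with $\varphi=\varphi^{p'}$. The restriction of the solution to $\Ht(p)$ solves the same equation for $\varphi^p$ and $a_i$. That solution is unique, so $a'_j\supseteq a_j$.

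\begin{claim}\label{claim}
Suppose $p\leq p_0$ fits a tuple $\bar b$ of distinct elements of $B$, and $J$ is a set of free indices.
\begin{enumerate}
\item If $D\in N$ is dense open in $Q\times T(<\delta)^J$, then there is $p'\leq p$ fitting $\bar b$ such that $(p',\Seq{b_j\rest\gamma:j\in J})\in D$ for some $\gamma<\delta$.
\item If $\dot X$ is as in the lemma, then there are two extensions of $p$, both fitting $\bar b$, which decide some statement $i\in\dot X$ in opposite ways.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\gamma_0\in C$ above $\Ht(p)$. The tuple $\bar b$ is $N$-generic. So it suffices to work in $N$ and show that every tuple $\bar a\geq\bar b\rest\gamma_0$ has an extension $\bar a'$ for which the assertion holds in place of $\bar b$. Note that $p$ fits every such $\bar a$.

(1) By (A), take $p_1\leq p$ which fits $\bar a$ exactly. Extend $(p_1,\Seq{a_j:j\in J})$ to a member of $D$. Since $D$ is open, we may assume that its components have a common height in $C$. Now (B) gives $\bar a'$.

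(2) Choose tuples $\bar a^0,\bar a^1$ of the same height, strictly above $\bar a$, with $a^0_j<_La^1_j$ for all $j<m$. We first observe:
\begin{enumerate}
\item[$(*)$] If $\bar c^{\,0}\geq\bar a^0$ and $\bar c^{\,1}\geq\bar a^1$ have the same height in $C$, then some extension of $p$ fits both exactly.
\end{enumerate}
By Lemma \ref{extend}, it is enough to check that the pairs of the two tuples together form an increasing function. Pairs from different equations are ordered correctly, as in (A). The two pairs from a single equation are ordered correctly because $w(c^0_i)<_Lw(c^1_i)$ and $c^0_j<_Lc^1_j$.

By $(*)$, take $p_1\leq p$ which fits $\bar a^0$ and $\bar a^1$ exactly. Since $\dot X$ is forced to be new, there are $r^0,r^1\leq p_1$ which decide some statement $i\in\dot X$ in opposite ways. We may assume that they have the same height in $C$. By (B), $r^k$ exactly fits some $\bar c^{\,k}\geq\bar a^k$, for $k=0,1$. By $(*)$ again, some $r\leq p$ fits both $\bar c^{\,0}$ and $\bar c^{\,1}$ exactly. Extend $r$ to a condition $r'$ with height in $C$ which decides $i\in\dot X$. Choose $k$ so that $r'$ and $r^k$ disagree about this statement. By (B), $r'$ fits some $\bar a'\geq\bar c^{\,k}$. Since $r^k$ also fits $\bar a'$, we are done.
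\end{proof}

We now build, in $\omega$ steps, a decreasing sequence of conditions, together with a growing pattern and a growing tuple $\bar b$ of distinct elements of $B$. At every step the current condition $p$ fits the current tuple. We may assume $F\neq\emptyset$. We start with $p_0$, an enumeration of $F$, and no equations. The following moves are available.

\begin{enumerate}
\item[(i)] Append an unused element of $B$ as a free coordinate.
\item[(ii)] Given $t\in T(\delta)$, make $t$ the first entry of a pair, if it is not one already. By (i) and Definition \ref{basis}(3), we may assume $t=w(b_i)$ with $i<m$ and $w\in\Gamma$. Take $\gamma\in C$ above $\Ht(p)$ such that $t\rest\gamma\neq s\rest\gamma$ for all current first entries $s$. By (A), extend $p$ so that it fits $\bar b\rest\gamma$ exactly. Append an unused $b_m\in B$ above $\varphi^p(t\rest\gamma)$, with the equation $\varphi(w(x_i))=x_m$.
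\item[(iii)] Given $t\in T(\delta)$, make $t$ the second entry of a pair. This is symmetric to (ii), using $(\varphi^p)^{-1}$ and the equation $\varphi(x_m)=w(x_i)$.
\item[(iv)] Apply Claim \ref{claim}(1) to a given $J$ and $D$.
\item[(v)] Given $A\in\Acal$, use Claim \ref{claim}(2) to force that $\dot X$ and $A$ disagree at some ordinal.
\end{enumerate}

There are only countably many tasks. We arrange that every element of $B$ is used, every node of $T(<\delta)$ lies below a free coordinate, and all instances of (ii)--(iv) are carried out. If $\dot X$ is given, we also carry out all instances of (v). Let $h$ be the filter generated by the conditions, and let $B'$ be the set of free coordinates.

By (iv) and the product lemma, $h$ is $N$-generic and every finite tuple of distinct elements of $B'$ is $N[h]$-generic. Once a pair $(s,t)$ appears, all later conditions respect it, so $\pi_h(s)=t$. By (ii) and (iii), $\pi_h$ maps $T(\delta)$ onto itself. Thus $T(\delta)$ is invariant under $\Gamma'$. By induction on $j$, each $b_j$ is in the $\Gamma'$-orbit of an element of $B'$. Hence so is each element of $T(\delta)$, and $B'$ is a free basis for $(N[h],\Gamma')$. Finally, (v) gives $X^h\notin\Acal$.
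\end{proof}

\begin{lem}\label{easy}
Lemma \ref{step} holds for an arbitrary poset $Q\in N$, with $\Gamma'=\Gamma$ and $B'=B$.
\end{lem}

\begin{proof}
Choose $h$ containing $p_0$ which is generic over each of the countably many models $N[\bar b]$, where $\bar b$ is a finite tuple of distinct elements of $B$. By the product lemma each such $\bar b$ is $N[h]$-generic. If $\dot X$ is given, then for each $A\in\Acal$ the conditions which force a disagreement between $\dot X$ and $A$ are dense below $p_0$. We let $h$ meet these sets too.
\end{proof}

\section{A minimal Souslin line without Kurepa trees}

We use the iteration from Section 3 with a new choice of odd stages. Through a fixed bijection, regard $X_\xi$ as a subset of $T$. Let $Y_\xi=X_\xi$ if $X_\xi$ is dense, and $Y_\xi=T$ otherwise. Let $Q_\xi=Q(Y_\xi)\cap V$. If $P_\xi$ adds no countable sequences of ordinals, this is all of $Q(Y_\xi)$.

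Suppose this is known for all $\xi<\beta$, and let $g$ be $M$-generic for $P_\beta$. For odd $\xi\in M\cap\beta$, the sequence $g(\xi)$ consists of maps $\varphi_j$ whose heights $\gamma_j$ are cofinal in $\delta$. It gives a club automorphism $\pi^g_\xi\in M[g]$. Let $\Gamma_g$ be the group generated by these automorphisms. A \emph{frame on $P_\beta$} is a pair $(g,B)$ where $g$ is $M$-generic for $P_\beta$ and $B$ is a free basis for $(M[g],\Gamma_g)$.

If $(g,B)$ is a frame, then $g$ has a lower bound. Indeed, for odd $\xi\in M\cap\beta$, the map $\pi^g_\xi$ permutes $T(\delta)$. Let
\[
\psi_\xi=\big(\pi^g_\xi\rest T(\delta)\big)\cup\bigcup_j\varphi_j\rest T(<\gamma_j).
\]
This map preserves $<_L$, since cones are convex and any two nodes of $T(\leq\delta)$ are separated below some $\gamma_j$. Every lower bound of $g\rest\xi$ forces that $\psi_\xi$ is a $Y_\xi$-map of height $\delta$ which refines each $\varphi_j$. Define $q_g$ as in Section 4, but append $\psi_\xi$ instead of $\delta$ at the odd coordinates. By induction on the coordinates, $q_g$ is a condition and a lower bound of $g$.

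There is a frame on the trivial poset $P_0$, with $B=T(\delta)$. To check genericity, let $b_0,\dots,b_{n-1}\in T(\delta)$ be distinct. Their restrictions to some $\gamma<\delta$ are distinct, so $T_{b_0\rest\gamma}\otimes\cdots\otimes T_{b_{n-1}\rest\gamma}$ is a Souslin tree in $M$. Each of its dense open subsets in $M$ contains a level below $\delta$. This is the only place where freeness is used.

\begin{lem}\label{frames}
For every $\beta\leq\kappa$, the poset $P_\beta$ adds no countable sequences of ordinals, and the following holds for all $M$ and $\eta<\beta$ with $\eta,\beta\in M$. If $(g,B)$ is a frame on $P_\eta$, $F\subseteq B$ is finite and $p\in P_\beta/g$, then there is a frame $(g',B')$ on $P_\beta$ such that
\[
p\in g',\qquad g'\rest\eta=g,\qquad F\subseteq B'\subseteq B.
\]
If $\dot X\in M$ and $p$ forces that $\dot X$ is a subset of $\omega_1$ which is not in $V[G_\zeta]$ for any $\zeta<\beta$, and if $\Acal\subseteq\mathcal P(\delta)$ is countable, then we can also have $X^{g'}\notin\Acal$.
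\end{lem}

\begin{proof}
We use induction on $\beta$. The first assertion follows from the second with $\eta=0$, because frames have lower bounds.

Suppose $\beta=\xi+1$. By the induction hypothesis we may assume $\eta=\xi$. Apply Lemma \ref{step} if $\xi$ is odd, and Lemma \ref{easy} if $\xi$ is even, to $N=M[g]$ and the condition $p(\xi)$. Let $g'$ be the filter which corresponds to $g*h$.

Suppose $\beta$ is a limit. Let $\eta=\eta_0<\eta_1<\cdots$ be cofinal in $M\cap\beta$. We construct frames $(g_n,B_n)$ on $P_{\eta_n}$, increasing finite sets $F_n\subseteq B_n$, and decreasing conditions $p_n\in P_\beta/g_n$. We start with $(g,B)$, $F$ and $p$. Enumerate $T(<\delta)$ as $\Seq{s_n:n<\omega}$ and $T(\delta)$ as $\Seq{t_n:n<\omega}$. Step $n$ has three parts.

First, choose a finite $F_{n+1}$ with $F_n\subseteq F_{n+1}\subseteq B_n$ which contains an extension of $s_n$ and meets the $\Gamma_{g_n}$-orbit of $t_n$.

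Second, consider a tuple $\bar b$ of $k\geq0$ distinct elements of $F_n$ and a dense open set $D\subseteq P_\beta\times T^k$ in $M$. By bookkeeping, every such pair which is available at some step is eventually considered. The set
\[
\{\bar a\in T(<\delta)^k:(p',\bar a)\in D\text{ for some }p'\leq p_n\text{ in }P_\beta/g_n\}
\]
is in $M[g_n]$. It is dense, because for each $\bar a_0$ the conditions $p'$ such that $(p',\bar a)\in D$ for some $\bar a\geq\bar a_0$ form a dense subset of $P_\beta$ in $M$. Since $\bar b$ is $M[g_n]$-generic, there are $p_{n+1}\leq p_n$ in $P_\beta/g_n$ and $\gamma<\delta$ with $(p_{n+1},\bar b\rest\gamma)\in D$. If $\dot X$ is given, then $p_{n+1}$ forces in the quotient that $\dot X\notin M[g_n]$. In that case we extend $p_{n+1}$ within $P_\beta/g_n$ so that it forces $\dot X$ to disagree with the $n$th member of $\Acal$ at some $i<\delta$.

Third, use the induction hypothesis to find a frame $(g_{n+1},B_{n+1})$ on $P_{\eta_{n+1}}$ such that $g_{n+1}$ extends $g_n$ and contains $p_{n+1}\rest\eta_{n+1}$, and $F_{n+1}\subseteq B_{n+1}\subseteq B_n$.

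Let $g'$ be generated by the conditions $p_n$, and let $B'=\bigcup_nF_n$. By the second part, $g'$ is $M$-generic and finite tuples of distinct elements of $B'$ are $M[g']$-generic. Also $X^{g'}\notin\Acal$ if $\dot X$ was given. We have $g'\rest\eta_n=g_n$, so $\Gamma_{g'}=\bigcup_n\Gamma_{g_n}$ leaves $T(\delta)$ invariant. Together with the first part, this gives (1) and (3) of Definition \ref{basis}.
\end{proof}

\begin{lem}\label{final}
The following hold in $V[G]$.
\begin{enumerate}
\item $T$ is Souslin.
\item $\diamondsuit$ holds.
\item Let $\alpha<\kappa$, and let $\Seq{\Acal_\gamma:\gamma<\omega_1}\in V[G_\alpha]$ with each $\Acal_\gamma\subseteq\mathcal P(\gamma)$ countable. If $X\subseteq\omega_1$ and $X\cap\gamma\in\Acal_\gamma$ for all $\gamma$ in a club, then $X\in V[G_\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, $M$ is chosen to contain the given ordinals, names and condition $p$.

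(1) Suppose $p$ forces that $\dot A$ is a maximal antichain of $T$. Take a frame $(g,B)$ on $P_\kappa$ with $p\in g$. Each $t\in T(\delta)$ is $w(b)$ for some $b\in B$ and some club automorphism $w\in M[g]$. As $w$ is an automorphism of a dense subset of $T(<\delta)$, the branch $t$ is $M[g]$-generic. So it passes through $A^g$. Hence $q_g\Vdash\dot A\subseteq T(<\delta)$.

(2) In $V$, enumerate the bounded subsets of $\omega_1$ as $\Seq{z_\nu:\nu<\omega_1}$. Let $e:\omega_1\longrightarrow\omega_1$ be the generic sequence at stage $0$. Suppose $p$ forces that $\dot X\subseteq\omega_1$ and that $\dot C$ is a club. Take a frame $(g,B)$ on $P_\kappa$ with $p\in g$. The sequence $q_g(0)$ has length $\delta$. Extend it by a term $\nu$ with $z_\nu=X^g$. The resulting condition forces $\delta\in\dot C$ and $\dot X\cap\delta=z_{e(\delta)}$. So $\Seq{z_{e(\gamma)}\cap\gamma:\gamma<\omega_1}$ is a $\diamondsuit$-sequence.

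(3) Suppose not. Then there are $\beta\in(\alpha,\kappa)$, a $P_\beta$-name $\dot X$, a name $\dot C$ for a club, and $p\in P_\kappa$ such that $p$ forces $\dot X\cap\gamma\in\dot\Acal_\gamma$ for all $\gamma\in\dot C$, while $p\rest\beta$ forces $\dot X\notin V[G_\zeta]$ for all $\zeta<\beta$. Take a frame $(g,B)$ on $P_\alpha$ with $p\rest\alpha\in g$. Let $r\leq q_g$ in $P_\alpha$ decide $\dot\Acal_\delta$ to be $\Acal$. By Lemma \ref{frames}, extend the frame to one on $P_\beta$ which contains $p\rest\beta$ and gives $\dot X$ a value outside $\Acal$. Extend it again to a frame $(g',B')$ on $P_\kappa$ with $p\in g'$. Then $r\cat q_{g'}$ extends $p$ and forces $\delta\in\dot C$ and $\dot X\cap\delta\notin\dot\Acal_\delta$. This is a contradiction.
\end{proof}

\begin{lem}\label{line}
In $V[G]$, $L$ is a minimal Souslin line which is isomorphic to each of its $\aleph_1$-dense suborders.
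\end{lem}

\begin{proof}
By Lemma \ref{final}(1), $L$ is a Souslin line. Every dense subset of $L$ is some $Y_\xi$, so it is isomorphic to $L$.

Let $\gamma$ be a countable limit ordinal and let $s,t\in T(\gamma)$. Given a condition in $P_\kappa$, there is an odd $\xi$ outside its support such that $Y_\xi$ is forced to be $T$. By Lemma \ref{extend}, we can put at $\xi$ a $T$-map of height $\gamma$ which sends $s$ to $t$. The generic isomorphism at $\xi$ then maps $T_s$ onto $T_t$. By density, in $V[G]$ all cones with root in $T(\gamma)$ have the same order type $\tau_\gamma$.

The \emph{shuffle} of an order type $\tau$ is obtained by splitting $\mathbb Q$ into two dense sets and replacing each point of the first set by a copy of $\tau$. By a back-and-forth argument it is unique up to isomorphism. Every cone whose root has height less than $\gamma$, including $L$ itself, is a shuffle of $\tau_\gamma$. So all cones are isomorphic to $L$, and $L$ is a shuffle of its own order type. It follows that every dense subset of a cone is isomorphic to $L$.

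Let $Y\subseteq L$ be uncountable. The nodes $t$ such that $Y\cap T_t$ is either empty or dense in $T_t$ form a dense open set. This set contains a level $T(i)$. Since $Y$ meets a cone with root in $T(i)$, it contains a copy of $L$. Thus $L$ is minimal.

Finally, suppose $Y$ is $\aleph_1$-dense. Take a countable elementary submodel containing $T$, $Y$ and $i$, and let $\gamma$ be its intersection with $\omega_1$. Put
\[
I_0=Y\cap T(<\gamma),\qquad I_1=\{t\in T(\gamma):Y\cap T_t\neq\emptyset\}.
\]
Then $Y$ is obtained from $I_0\cup I_1$ by replacing each point of $I_1$ by a copy of $L$. If $t\in I_1$ and $i\leq j<\gamma$, then each node $(t\rest j)\cat q$ has extensions in both $I_0$ and $I_1$. So $t$ is a limit from both sides of points of both kinds. Between two points of $I_0$ there is a point of $I_0$ by elementarity. There is also a point of $I_1$, because uncountably many points of $Y$ lie between them. By elementarity again, no point of $I_0$ is an endpoint. Hence $Y$ is a shuffle of the order type of $L$, and $Y\cong L$.
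\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By Lemmas \ref{frames}, \ref{final} and \ref{line}, $V[G]$ satisfies $\GCH+\diamondsuit$ and contains the required line. A $\diamondsuit^*$-sequence in $V[G]$ would belong to some $V[G_\alpha]$ with $\alpha<\kappa$. By Lemma \ref{final}(3), all subsets of $\omega_1$ would then be in $V[G_\alpha]$. But the next even stage adds a new one, so $\diamondsuit^*$ fails.

Now let $\kappa$ be inaccessible, and let $K$ be an $\omega_1$-tree in $V[G]$. We may assume $K(i)\subseteq[\omega\cdot i,\omega\cdot(i+1))$ for all $i$, and we fix $\alpha<\kappa$ with $K\in V[G_\alpha]$. If $X$ is a branch of $K$ and $\gamma=\omega\cdot\gamma$, then $X\cap\gamma$ is the set of predecessors of one of the countably many nodes in $K(\gamma)$. By Lemma \ref{final}(3), every branch of $K$ is in $V[G_\alpha]$. That model has fewer than $\kappa$ subsets of $\omega_1$, and $\kappa=\omega_2$ in $V[G]$. So $K$ is not Kurepa.
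\end{proof}

\end{document}
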